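\documentclass[fleqn,a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\tb{t_{\bullet}}
\def\tw{t_{\circ}}
\def\bn{\mathbf{n}}
\def\be{\mathbf{e}}
\def\un{\mathbf{1}}
\def\cP{\mathcal{P}}
\def\cL{\mathcal{L}}
\def\wb{\bar{w}}

\title[Colors versus local maxima]{Colors versus local maxima in bipartite maps and constellations: equivalent ensembles and their two-point functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fusy and Guitter showed that weighting the vertices of planar quadrangulations by their color, or according to whether they are local maxima of the distance from the root, gives the same generating function. We embed these two ensembles in a family indexed by infinite words, defined for bipartite maps and more generally for $p$-constellations, with arbitrary face weights. We first prove that all these ensembles have the same generating function in every genus. For bipartite maps, no other nonzero weights depending on the distance and on local maximality have this property. We then compute the planar slice generating functions and two-point functions of all the ensembles. For bounded face degrees, they are bi-ratios of a single determinant, evaluated along a lattice path encoded by the word. As a consequence, the relation between two continued fractions conjectured by Fusy and Guitter holds for all even face degrees.
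\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}
The distance-dependent two-point function of a family of maps counts those maps having two marked points at a given distance. For planar maps with even face degrees, it was found in \cite{GEOD} by solving a discrete integrable system. The coding of maps by mobiles \cite{BDG04} produces such systems for many other families, among which are the $p$-constellations, the case $p=2$ being that of bipartite maps. The unknowns are also generating functions for pieces of maps called slices, and it was shown in \cite{BG12} that they are the coefficients of a continued fraction for maps with a boundary. For constellations, formulas were predicted in \cite{GEOD,DF05} and derived for Eulerian triangulations in \cite{AlBo}. They were proved by Berg\`ere, Eynard, Guitter and Oukassi \cite{BEGO}, whose result covers all planar hypermaps with bounded face degrees and \emph{a single vertex weight}.

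Less is known when there are several vertex weights. For weights depending on the \emph{color}, the bipartite case and that of Eulerian triangulations were solved in \cite{FG14}. A special weight for the \emph{local maxima} of the distance was introduced for quadrangulations by Ambj\o rn and Budd \cite{AmBudd}, who guessed the solution, and a companion formula was given in \cite{BFG}. Fusy and Guitter \cite{FG} then proved that, for planar quadrangulations, the two weightings give the same generating function at fixed boundary length. They rederived the Ambj\o rn--Budd formulas from a conjectured relation between two continued fractions. They also suggested that the picture should extend to the local maxima of $\ell(d)$, where $d$ is the distance and $\ell$ is any non-negative function with increments $\pm1$.

This paper has two purposes. The first is to find the ensembles which are equivalent to the colored one. We construct one for each word in which any $p-1$ consecutive letters are distinct, and prove the equivalence for all $p$, all face degrees and all genera. For $p=2$ we show that the list is complete. In particular, the ensemble attached in \cite{FG} to $\ell$ is equivalent to the colored one if and only if $\ell$ never decreases twice in a row. The second purpose is to solve all these ensembles in the planar case, with no conjectural input. To our knowledge, the solution is new already for local maxima in bipartite maps with general face weights, and for colored $p$-constellations with $p\geq3$ and general face weights.

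In Sect.~\ref{sec:equality}, we define the ensembles, prove their equivalence (Theorem~\ref{thm:equal}) and characterize them for $p=2$ (Theorem~\ref{thm:class}). Sect.~\ref{sec:mobiles} gives the recursion relations for the slice generating functions. These are solved in Sect.~\ref{sec:solution} (Theorems~\ref{thm:main} and~\ref{thm:det}). Sect.~\ref{sec:conjecture} proves the conjecture of \cite{FG} for arbitrary even face degrees (Theorem~\ref{thm:conj}), and Sect.~\ref{sec:conclusion} contains some final remarks. Appendix~\ref{app:exchange} shows that, for $p=2$, a symmetry of the planar solution persists in every genus.

\section{An equality between generating functions for constellations with a boundary}
\label{sec:equality}

\subsection{A family of weightings indexed by words}
\label{sec:weightings}
Fix $p\geq2$. Consider a connected map on a closed oriented surface whose faces are properly colored dark and light, and orient each edge with its dark face on the right. The map is a \emph{$p$-constellation} if its dark faces have degree $p$ and its vertices can be given \emph{types} in $\mathbb Z/p\mathbb Z$ which increase by one along each edge. On the sphere, the last condition means that the light faces have degrees divisible by $p$. For $p=2$, squeezing the dark faces into edges gives the bipartite maps.

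A constellation is \emph{pointed} if it has a marked vertex, the origin. It is \emph{rooted} if it has a marked corner in a light face. This face is then called the boundary, and the origin is the vertex at the marked corner. The \emph{label} of a vertex is the length of a shortest oriented path reaching it from the origin. Along an edge, the label increases by an amount which is at most $1$ and congruent to $1$ modulo $p$. Hence the labels around a dark face read $i,i+1,\ldots,i+p-1$ for some $i$, called the \emph{level} of the face. A vertex is a \emph{local maximum} if it has the largest label in each dark face containing it. For $p=2$ this is the usual notion.

By a \emph{word} we mean a sequence $c=(c_i)_{i\in\mathbb Z}$ of letters in $\{1,\ldots,p\}$ in which any $p-1$ consecutive letters are distinct. For $p=2$ this is no restriction. Let $m_i$ be the letter missing from $c_{i-p+1},\ldots,c_{i-1}$. Given indeterminates $t_1,\ldots,t_p$, a vertex labelled $i$ receives the weight
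\begin{equation}
t_{m_i}\ \hbox{ if it is a local maximum},\qquad t_{c_i}\ \hbox{ otherwise}.
\label{eq:weights}
\end{equation}
Local maxima have labels at least $p-1$, so the letters with negative index are only a convenience.

For the periodic word $\cdots12\cdots p\,12\cdots p\cdots$, we have $m_i=c_i$ and the weight of a vertex depends only on its type. This is the \emph{colored} ensemble. For $p=2$ we also write $\bullet,\circ$ for $1,2$. The constant word $c_i=\bullet$ then gives the weight $\tw$ to local maxima and $\tb$ to the other vertices, which is the ensemble of \cite{AmBudd}.

\subsection{Equality of generating functions}
\label{sec:proofequal}
\begin{theorem}
\label{thm:equal}
Fix the genus, the degree of the boundary and the number of other light faces of each degree. The total weight of the corresponding rooted $p$-constellations, with all vertices weighted by \eqref{eq:weights}, does not depend on the word $c$.
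\end{theorem}

The proof removes the dark faces one at a time, in the manner of Tutte's decomposition and of the peeling process of \cite{Budd}.

A \emph{state} is a finite set of \emph{sides}, with types in $\mathbb Z/p\mathbb Z$, together with a permutation $\phi$ raising types by one. The cycles of $\phi$ are viewed as light polygons, and the name of a side is also used for the corner at its starting point. A \emph{block} is a tuple $(s_0,\ldots,s_{p-1})$ where $s_j$ has type $j$. A \emph{gluing} is a partition of the sides into blocks. Attaching a dark $p$-gon along each block identifies the corners $s_j$ and $\phi(s_{j-1})$ and produces a possibly disconnected constellation. Its vertices are the cycles of the permutation $s_j\mapsto\phi(s_{j-1})$.

\emph{Removing} a block yields a state $\phi'$ on the other sides, with $\phi'(s)=\phi(s_{j-1})$ if $\phi(s)=s_j$, and $\phi'(s)=\phi(s)$ otherwise. This deletes each $s_j$ from its vertex. If $s_j=\phi(s_{j-1})$, the vertex disappears and we say that it \emph{closes}. Otherwise the corners $s_j$ and $\phi(s_{j-1})$ \emph{merge}. Thus a vertex closes exactly when the last block containing it is removed.

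A \emph{strategy} chooses at each step, as a function of the blocks already removed, a remaining side and a bijective assignment of $t_1,\ldots,t_p$ to the $p$ types. The block containing that side is removed, and each vertex which closes receives the weight assigned to its type. In this way a strategy gives a weight to every gluing.

\begin{lemma}
\label{lem:strategy}
The total weight $\Omega(\phi)$ of the gluings of a state does not depend on the strategy.
\end{lemma}

\begin{proof}
Define $\Omega(\phi)$ by using one fixed assignment at all steps. The order of removal is then irrelevant, and $\Omega(\phi)$ depends only on the cycle lengths of $\phi$. Now take any strategy, and shift the types so that its first side is $s_0$. By induction on the number of sides, its total weight is the sum, over the blocks containing $s_0$, of $\Omega(\phi')$ times the weight of the vertices which close. It suffices to show that this sum does not depend on the first assignment.

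Put $s_p=s_0$ and write $s_j=\phi^j(r_j)$ for $0\leq j\leq p$. The sides $r_0$ and $r_p$ are fixed, while $r_1,\ldots,r_{p-1}$ range freely over the sides of type $0$. For $1\leq j\leq p$, the vertex of type $j$ closes if and only if $r_j=r_{j-1}$. Let $\phi''$ be $\phi$ followed by the transpositions $(s_j\ \,\phi(s_{j-1}))$, where $(s\ s)$ is the identity. Then $\phi''$ consists of $\phi'$ and of the cycle $(s_0\,\cdots\,s_{p-1})$. Since $(s_j\ \,\phi(s_{j-1}))\,\phi^j=\phi^j\,(r_{j-1}\ r_j)$, we have, on sides of type $0$,
\[
(\phi'')^p=\phi^p\,(r_{p-1}\ r_p)\cdots(r_1\ r_2)(r_0\ r_1).
\]
So $\Omega(\phi')$ depends only on the sequence obtained from $r_0,\ldots,r_p$ by erasing immediate repetitions. If this reduced sequence is given and has $p+1-k$ terms, the set of closing types runs once through all $k$-subsets of the types. The weights therefore add up to the $k$-th elementary symmetric polynomial in $t_1,\ldots,t_p$, whatever the assignment.
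\end{proof}

The symmetry used here is the one underlying the description of constellations by symmetric functions of the Jucys--Murphy elements \cite{Jucys}.

\begin{proof}[Proof of Theorem~\ref{thm:equal}]
Take a state with the prescribed polygons and a root corner of type $0$ on the boundary. Call a corner \emph{marked} if it is the root corner or results from a merger. A vertex which has not yet closed has a marked corner if and only if it is the origin or lies on a removed block. We use a strategy in phases $i=0,1,\ldots$. In phase $i$, we choose marked corners of type $i \bmod p$ as long as there are any, and we assign
\[
t_{c_i},\ldots,t_{c_{i+p-2}},\,t_{m_{i+p-1}}\quad\hbox{to the types}\quad i,\ldots,i+p-2,\,i+p-1 .
\]
When no marked corner is left, we finish with the fixed assignment.

Phase $i$ removes exactly the dark faces of level $i$ in the component of the root. Indeed, suppose that this holds for the earlier phases. All vertices with labels less than $i$ have then closed, and every vertex labelled $i$ is the origin or lies on a removed block. During phase $i$, marked corners have labels in $[i,i+p-1]$, so the chosen ones have label $i$. The phase thus removes the remaining blocks at the vertices labelled $i$, which are the blocks of level $i$.

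A vertex labelled $l$ closes in phase $l-p+1$ if it is a local maximum, and in one of the phases $l-p+2,\ldots,l$ otherwise. It therefore receives the weight \eqref{eq:weights}. For a set $I$ of polygons containing the boundary, let $C^c(I)$ be the total weight \eqref{eq:weights} of its connected gluings. Lemma~\ref{lem:strategy} gives
\begin{equation}
\Omega(I)=\sum_{I'}C^c(I')\,\Omega(I\setminus I'),
\label{eq:connected}
\end{equation}
where $I'$ runs over the subsets of $I$ containing the boundary. By induction on $|I|$, $C^c(I)$ is independent of $c$. Each rooted constellation arises from the same number of connected gluings. Finally, by Euler's relation, fixing the genus amounts to fixing the total degree in $t_1,\ldots,t_p$.
\end{proof}

From now on, maps are planar unless otherwise stated. We denote by $F^c_n$ the generating function of rooted constellations with boundary degree $pn$. Here the origin has weight $1$, the other vertices are weighted by \eqref{eq:weights}, and each light face of degree $pk$ other than the boundary has weight $g_k$. We set $F_0^c=1$ and $F^c(z)=\sum_nF_n^cz^n$. By Theorem~\ref{thm:equal}, this series depends only on $c_0$. For $p=2$ and $c_0=\bullet$ we simply write $F_n$ and $F(z)$.

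\subsection{Characterization of the bipartite ensembles}
\label{sec:class}
Let $p=2$. For $i\geq1$, give a vertex labelled $i$ a weight $\mu_i$ if it is a local maximum and $\nu_i$ otherwise. The $\mu_i$ and $\nu_i$ are arbitrary nonzero elements of a field containing $\mathbb Q(\tb,\tw)$, and the origin has weight $1$.

\begin{theorem}
\label{thm:class}
These weights give the generating function $F_n$ for all $n$ if and only if they come from a word with $c_0=\bullet$, that is,
\begin{equation}
\mu_1=\tw\qquad\hbox{and}\qquad\{\nu_{i-1},\mu_i\}=\{\tb,\tw\}\quad\hbox{for all } i\geq2 .
\label{eq:class}
\end{equation}
Condition \eqref{eq:class} is already forced by the quadrangulations with a boundary having at most one inner face.
\end{theorem}

\begin{proof}
Sufficiency follows from Theorem~\ref{thm:equal}. Conversely, the one-edge map gives $\mu_1=\tw$. Let $i\geq2$ and assume \eqref{eq:class} at all smaller indices. We compare our weights with those of a word which reproduces $\mu_1,\ldots,\mu_{i-1}$ and $\nu_1,\ldots,\nu_{i-2}$. Both weightings give $F_n$. They can differ only on the \emph{high} vertices, namely those with label at least $i$ and those with label $i-1$ which are not local maxima. A map with a high vertex has at least two of them, and also has vertices with labels $0,\ldots,i-2$. Write $\nu=\nu_{i-1}$, $\mu=\mu_i$ and $\pi=\nu_i\mu_{i+1}$.

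Among trees with $i+1$ vertices, only the path rooted at one end has high vertices. This gives $\mu\nu=\tb\tw$. Hence any map with exactly two high vertices has the same weight in both ensembles.

Among maps with $i+2$ vertices, it remains to consider those with three high vertices. They have one vertex of each label $0,\ldots,i-2$. Their high labels are $(i-1,i,i+1)$, $(i-1,i,i)$ or $(i-1,i-1,i)$, with respective weights $\nu\pi$, $\nu\mu^2$ and $\nu^2\mu$. The underlying simple graphs are a path, a fork, and a $4$-cycle with a possibly empty tail. The numbers of trees of the three kinds are $1,1,0$. The numbers of maps with one inner face, of degree $4$, are $1,2,1$. Indeed, for the first two kinds, the inner face is bounded by a doubled edge enclosing one pendant edge. In the path, the doubled edge must be the next to last one. In the fork, it is either the last edge of the handle or one of the prongs.

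It follows that $\nu\pi+\nu\mu^2$ and $\nu\pi+2\nu\mu^2+\nu^2\mu$ have the same values as for the word. Their difference gives $\mu\nu(\mu+\nu)=\tb\tw(\tb+\tw)$, so that $\{\nu,\mu\}=\{\tb,\tw\}$.
\end{proof}

Let us apply this to the ensembles proposed in the conclusion of \cite{FG}. There, $\ell\geq0$ has increments $\pm1$ with $\ell(0)=0$, the local maxima of $\ell(d)$ have weight $\tw$, and the other vertices have weight $\tb$. If $\ell(i)>\ell(i-1)$, then $(\nu_{i-1},\mu_i)=(\tb,\tw)$. If $\ell(i)<\ell(i-1)$, then $\mu_i=\tb$, while $\nu_{i-1}=\tw$ exactly when $\ell(i-2)<\ell(i-1)$. Thus \emph{the ensemble has generating function $F(z)$ if and only if $\ell$ never decreases twice in a row}. For instance, if $\ell$ starts with $0,1,2,1,0$, two trees with four edges have weight $\tb^3\tw$, against only one in $F_4$.

\section{Mobile decomposition and continued fractions}
\label{sec:mobiles}
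We use paths on the non-negative integers made of \emph{descents} $-1$ and \emph{rises} $+(p-1)$. In a pointed constellation, the labels around a light face of degree $pk$, read against the orientation of the edges, form a cyclic path with $k$ rises. Place a node in each light face and join it to the initial corner of each descent. We rely on the following result of Bouttier, Di Francesco and Guitter \cite[Sects.~3 and 4]{BDG04}.

\smallskip
\noindent\emph{Call a mobile a plane tree whose edges join nodes to labelled vertices, where each node carries a cyclic path whose descents correspond, in cyclic order, to its incident edges, a descent $i\to i-1$ leading to a vertex labelled $i$. The above construction is a bijection between pointed planar $p$-constellations and mobiles in which the least height visited by the paths is $0$. The labelled vertices are the vertices of the constellation other than the origin.}
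\smallskip

Call a descent, or the corresponding edge of the mobile, a \emph{peak} if it immediately follows a rise. Then \emph{a labelled vertex $v$ is a local maximum if and only if all its edges in the mobile are peaks}. To see this, consider a light corner at $v$. Let $\Delta$ and $\Delta'$ be the dark faces carrying its incoming and outgoing edges. The corner carries an edge of the mobile if and only if $v$ is not lowest in $\Delta$, and this edge is a peak if and only if $v$ is highest in $\Delta'$. This proves the direct implication. For the converse, start from a dark face where $v$ is not lowest and turn around $v$: the vertex is highest in each successive dark face.

We weight mobiles accordingly, dropping the condition on the least height. For $i\geq1$, let $Q_i$ count mobiles planted at a corner of a vertex labelled $i$, including the isolated vertex, of weight $t_{m_i}$. Let $P_i$ count the same mobiles when the planted vertex always has weight $t_{c_i}$. Following \cite{FG}, we call $P_i$ and $Q_i$ the \emph{slice generating functions}.

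Let $Z_k(i\to j)$ count paths from $i$ to $j$ with $k$ rises, where a descent from height $l$ has weight $Q_l$ if it immediately follows a rise, and $P_l$ otherwise. It vanishes for $j<0$. These are the weights of the subtrees attached to the descents, since a vertex attached to its parent by a non-peak is never a local maximum. A branch at a vertex labelled $i$ is described by a path from $i-1$ to $i$, and it is attached by a peak when this path ends with a rise. So all branches, and the branches attached by a peak, are counted respectively by
\begin{equation}
\Gamma_i=\sum_{k\geq1}g_kZ_k(i-1\to i),\qquad A_i=\sum_{k\geq1}g_kZ_{k-1}(i-1\to i-p+1).
\label{eq:GammaA}
\end{equation}
A planted mobile being a sequence of branches, we get for $i\geq1$
\begin{equation}
P_i=\frac{t_{c_i}}{1-\Gamma_i},\qquad Q_i-P_i=\frac{t_{m_i}-t_{c_i}}{1-A_i}.
\label{eq:recur}
\end{equation}
This system has a unique solution in power series in the $g_k$, computed order by order. For quadrangulations ($p=2$, $g_k=\delta_{k,2}$), we have $\Gamma_i=P_{i-1}+Q_i+Q_{i+1}$ and $A_i=P_{i-1}+Q_i$, the term $P_{i-1}$ being absent for $i=1$. The alternating and constant words then give the two systems of \cite{FG}.

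Marking a light corner at the origin amounts to marking a visit to height $0$, so that
\begin{equation}
F^c_n=Z_n(0\to0).
\label{eq:Fpaths}
\end{equation}
For $p=2$ and $c_0=\bullet$, cutting the paths into arches gives
\begin{equation}
F(z)=\cfrac{1}{1-z(Q_1-P_1)-\cfrac{zP_1}{1-z(Q_2-P_2)-\cfrac{zP_2}{1-\cdots}}}\ .
\label{eq:contfrac}
\end{equation}
The left hand side is the same for all words, while $Q_i-P_i$ vanishes exactly when $c_i\neq c_{i-1}$. Each word thus provides an expansion of $F(z)$ mixing the two types of fractions of \cite{FG}. Such expansions were anticipated there by analogy with the finite fractions of Di Francesco and Kedem \cite{DFK}.

Finally, define the \emph{two-point function} $G^c_i$ as the generating function of pointed constellations with a marked edge going from label $i-1$ to label $i$. All light faces are weighted and the origin is not. It counts the non-trivial mobiles of $Q_i$ with least height $0$. Lowering all labels by one in the other mobiles gives
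\begin{equation}
G_i^c=Q_i^{c}-Q_{i-1}^{c'},\qquad c'_j=c_{j+1},
\label{eq:twopoint}
\end{equation}
where superscripts indicate the word and $Q_0^{c'}=t_{m_1}$.

\section{Getting the slice generating functions from a linear problem}
\label{sec:solution}

\subsection{The linear problem}
\label{sec:linear}
We now build a family of functions indexed by $\mathbb N^p$, which does not involve any word. Let $\mathbb K=\mathbb Q(t_1,\ldots,t_p)$, let $g$ stand for $(g_1,g_2,\ldots)$, and set
\[
R=\mathbb K[[g]],\qquad\cP=\mathbb K[w][[g]],\qquad\cL=\mathbb K((1/w))[[g]].
\]
We write $O(w^r)$ for an element of $w^rR[[1/w]]$. Define $V_1,\ldots,V_p\in R$, together with $x$ and $y$, by
\begin{equation}
\begin{split}
&x(w)=\frac1w\prod_{a=1}^p(w+V_a),\qquad y(w)=w-\sum_{k\geq1}g_k\,[x^k]_{>0},\\
&V_a=t_a+V_a\sum_{k\geq1}g_k\,[w^0]\frac{x^k}{w+V_a},
\end{split}
\label{eq:curve}
\end{equation}
where $[\cdot]_{>0}$ keeps the positive powers of $w$. Up to normalization, this is the spectral curve of colored constellations \cite{BCCG}. If $x^k=(w+V_a)\rho$, then $[x^k]_{>0}=(w+V_a)[\rho]_{>0}+w\,[w^0]\rho$. Hence $y\in\cP$ satisfies
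\begin{equation}
y(0)=0,\qquad y(-V_a)=-t_a,\qquad y+\sum_kg_kx^k=w+O(1).
\label{eq:yprop}
\end{equation}

Since $1/x=O(w^{1-p})$, the equation $\wb=\prod_a(\wb+V_a)/x(w)$ has a unique solution $\wb=O(w^{1-p})$. It satisfies $x(\wb)=x(w)$. For $f\in\cP$ we have $f(\wb)=O(1)$, and we put
\[
Df=\frac{f(w)-f(\wb)}{y(w)-y(\wb)}\in\cL .
\]
The denominator is invertible, as it reduces to $w-\wb$ at $g=0$. The operator $D$ is $R$-linear, and directly from its definition,
\begin{equation}
D(yf)=y\,Df+f(\wb),\qquad\hbox{and}\qquad D(xf)=x\,Df\quad\hbox{if }f(0)=0.
\label{eq:Drules}
\end{equation}
For $\bn\in\mathbb N^p$, let $|\bn|=\sum_an_a$ and $\Pi_\bn=\prod_a(w+V_a)^{n_a}$. We denote the basis vectors by $\be_a$ and their sum by $\un$.

\begin{lemma}
\label{lem:unique}
For $\bn\neq0$, the operator $D$ induces a bijection from $\Pi_\bn\cP$ onto the quotient of $\cL$ by the elements $O(w^{|\bn|-2})$.
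\end{lemma}

\begin{proof}
At $g=0$, we have $D(w^j\Pi_\bn)=w^{j+|\bn|-1}(1+O(1/w))$ for all $j\geq0$. The induced map is thus triangular with unit diagonal, hence bijective. The coefficients of a preimage are then determined uniquely, by induction on the degree of the monomials in $g$.
\end{proof}

We may therefore define $\chi_\bn$ for $\bn\neq0$ by the conditions
\begin{equation}
\chi_\bn\in\Pi_\bn\cP,\qquad D\chi_\bn=w^{|\bn|-1}+O(w^{|\bn|-2}),
\label{eq:chi}
\end{equation}
and we put $\chi_0=1$. At $g=0$ we have $\chi_\bn=\Pi_\bn$, so $\chi_\bn(0)$ is invertible in $R$. Set
\begin{equation}
U_a(\bn)=\frac{\chi_{\bn+\be_a}(0)}{\chi_\bn(0)}.
\label{eq:U}
\end{equation}
By \eqref{eq:yprop}, $\chi_{\be_a}=y+t_a$ and $U_a(0)=t_a$. Moreover, for all $\bn$ and $a$,
\begin{equation}
\chi_{\bn+\un}=x\,\big(\chi_{\bn+\be_a}-U_a(\bn)\,\chi_\bn\big).
\label{eq:lax}
\end{equation}
Indeed, the bracket lies in $\Pi_\bn\cP$ and vanishes at $w=0$, so its product with $x$ lies in $\Pi_{\bn+\un}\cP$. By \eqref{eq:Drules}, the image of this product under $D$ is $w^{|\bn|+p-1}(1+O(1/w))$. These are the two conditions which define $\chi_{\bn+\un}$.

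\subsection{Solution of the recursion relations}
A word $c$ defines a lattice path by $\bn_0=0$ and $\bn_{i+1}=\bn_i+\be_{c_i}$ for $i\in\mathbb Z$. For $i\geq0$, the vector $\bn_i$ records how often each letter occurs in $c_0,\ldots,c_{i-1}$.

\begin{theorem}
\label{thm:main}
For every $p\geq2$, every word $c$ and arbitrary face weights, we have for $i\geq1$
\[
P_i=U_{c_i}(\bn_i),\qquad Q_i=U_{m_i}(\bn_i),\qquad G_i^c=U_{m_i}(\bn_i)-U_{m_i}(\bn_i-\be_{c_0}).
\]
\end{theorem}

\begin{proof}
The third formula follows from the second and \eqref{eq:twopoint}. Let us \emph{define} $P_i$ and $Q_i$ for $i\geq0$ by the first two formulas, and build $Z_k$, $\Gamma_i$ and $A_i$ from them. It suffices to check \eqref{eq:recur}.

By the definition of $m_i$,
\begin{equation}
\bn_i+\be_{m_i}=\bn_{i-p+1}+\un .
\label{eq:missing}
\end{equation}
Put $f_l=\chi_{\bn_{l+1}}$ for $l\geq-1$, and $\hat f_l=\chi_{\bn_l+\be_{m_l}}$ for $l\geq0$. Eq.~\eqref{eq:lax} at $\bn_l$, with $a=c_l$ and $a=m_l$, reads
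\begin{equation}
f_l=P_lf_{l-1}+x^{-1}\hat f_{l+p-1},\qquad\hat f_l=Q_lf_{l-1}+x^{-1}\hat f_{l+p-1}\qquad(l\geq0).
\label{eq:steps}
\end{equation}
These relations describe the next step of a path at height $l$, where a hat records that the previous step was a rise. By \eqref{eq:Drules}, they also hold for the $Df_l$ and $D\hat f_l$, and we have $Df_{-1}=0$. Fix $i\geq1$. Iterating from $Df_{i-1}$ until the $k$-th rise gives
\[
x^kDf_{i-1}=\sum_{j\geq0}Z_{k-1}(i-1\to j-p+1)\,D\hat f_j .
\]
Therefore
\begin{equation}
\sum_kg_kx^k\,Df_{i-1}=\sum_{j\geq0}\gamma_j\,D\hat f_j,\qquad\gamma_j=\sum_kg_kZ_{k-1}(i-1\to j-p+1),
\label{eq:gamma}
\end{equation}
the sums being finite for each monomial in $g$. We have $\gamma_i=A_i$, and cutting the paths of $\Gamma_i$ after their last rise gives
\begin{equation}
\Gamma_i-A_i=\sum_{j>i}\gamma_j\,Q_jP_{j-1}\cdots P_{i+1}.
\label{eq:lastrise}
\end{equation}

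We claim that, for $a\in\{c_i,m_i\}$,
\begin{equation}
(y+t_a)f_{i-1}=(1-A_i)\,\chi_{\bn_i+\be_a}-\sum_{j>i}\gamma_j\hat f_j .
\label{eq:key}
\end{equation}
The left hand side lies in $\Pi_{\bn_i+\be_a}\cP$ because $y(-V_a)=-t_a$. So does the right hand side. Indeed, for $j>i$, the vector $\bn_j+\be_{m_j}$ is coordinatewise at least $\bn_{i+1}$, and by \eqref{eq:missing} it is also at least $\bn_i+\be_{m_i}$. Next, $Df_{i-1}=w^{i-1}+O(w^{i-2})$ and $D\hat f_j=w^j+O(w^{j-1})$. From \eqref{eq:Drules}, \eqref{eq:yprop} and \eqref{eq:gamma}, we get
\[
\begin{split}
D\big((y+t_a)f_{i-1}\big)&=(w+O(1))\,Df_{i-1}-\sum_{j\geq0}\gamma_jD\hat f_j+O(1)\\
&=(1-A_i)\,w^i-\sum_{j>i}\gamma_jD\hat f_j+O(w^{i-1}).
\end{split}
\]
The two sides of \eqref{eq:key} thus have the same image under $D$ up to $O(w^{i-1})$. Since $|\bn_i+\be_a|=i+1$, Lemma~\ref{lem:unique} proves the claim.

Now set $w=0$ in \eqref{eq:key} and divide by $f_{i-1}(0)$. By \eqref{eq:U}, $\hat f_j(0)=Q_jP_{j-1}\cdots P_i\,f_{i-1}(0)$. With \eqref{eq:lastrise}, we obtain
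\[
t_a=(1-A_i)\,U_a(\bn_i)-(\Gamma_i-A_i)P_i .
\]
For $a=c_i$, this is the first equation of \eqref{eq:recur}. Subtracting it from the case $a=m_i$ gives the second one.
\end{proof}

We may also iterate \eqref{eq:steps} from $f_0$, in power series in $w$, where $1/x$ is divisible by $w$. A path ends when it reaches $f_{-1}=1$, with a last factor $P_0=t_{c_0}$. Since $f_0=y+t_{c_0}$, Eq.~\eqref{eq:Fpaths} gives
\begin{equation}
F^c\Big(\frac1{x(w)}\Big)=1+\frac{y(w)}{t_{c_0}}\qquad\hbox{around }w=0 .
\label{eq:disk}
\end{equation}
This is a second proof of Theorem~\ref{thm:equal} in genus $0$. For the colored ensemble, \eqref{eq:disk} is the known disk function \cite{BCCG}.

\subsection{Computation of $U_a(\bn)$ for bounded degrees}
\label{sec:det}
Assume now that $g_k=0$ for $k>K$, and that $N=(p-1)K-1\geq1$. We replace each $g_k$ by $\epsilon g_k$ and expand in $\epsilon$. The $g_k$ may then be any elements of an algebraically closed field $\mathbb F\supset\mathbb K$, with $g_K\neq0$. As in \cite{BEGO}, the answer is expressed through the double points of the curve $(x,y)$. They are given by the \emph{characteristic equation}
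\begin{equation}
y(w)=y(\wb).
\label{eq:char}
\end{equation}
The polynomial $y$ has degree $N+1$ and leading coefficient $-\epsilon g_K$. For $w=\omega\,\epsilon^{-1/N}$, we find
\[
\frac{y(w)-y(\wb)}{w}=1-g_K\omega^N\quad\hbox{modulo }\epsilon^{1/N}\,\mathbb F[\omega,\omega^{-1}][[\epsilon^{1/N}]].
\]
By Hensel's lemma, \eqref{eq:char} has solutions $w_1,\ldots,w_N\in\mathbb F((\epsilon^{1/N}))$ with leading terms $\omega_s\epsilon^{-1/N}$, where the $\omega_s$ are the $N$ distinct roots of $g_K\omega^N=1$. Let $\wb_s$ be the value of $\wb$ at $w_s$, and define
\begin{equation}
\lambda_{s,a}=\frac{\wb_s+V_a}{w_s+V_a},\qquad
\tau(\bn)=\det_{1\leq s,j\leq N}\Big(w_s^{\,j-1}-\wb_s^{\,j-1}\prod_{a=1}^p\lambda_{s,a}^{n_a}\Big).
\label{eq:tau}
\end{equation}

\begin{theorem}
\label{thm:det}
For $\bn\neq0$ in $\mathbb N^p$, we have $\tau(\bn)\neq0$ and
\[
U_a(\bn)=V_a\,\frac{\tau(\bn)\,\tau(\bn+\un+\be_a)}{\tau(\bn+\be_a)\,\tau(\bn+\un)} .
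\]
\end{theorem}

\begin{proof}
The $\lambda_{s,a}$ and $\wb_s$ have positive valuation in $\epsilon$. After multiplying column $j$ by $\epsilon^{(j-1)/N}$, the determinant $\tau(\bn)$ reduces at $\epsilon=0$ to the Vandermonde determinant of the $\omega_s$. Hence it is nonzero.

Consider the identity
\[
\chi_\bn(w)-\chi_\bn(\wb)=\big(y(w)-y(\wb)\big)\,D\chi_\bn .
\]
Its right hand side is $-\epsilon g_Kw^{|\bn|+N}+O(w^{|\bn|+N-1})$. So $\chi_\bn=\Pi_\bn\sum_{j=0}^N\kappa_jw^j$ with $\kappa_N=-\epsilon g_K$. All terms of the identity are Laurent series in $1/w$ over $\mathbb F[[\epsilon]]$, so we may substitute $w=w_s$. We obtain $\chi_\bn(w_s)=\chi_\bn(\wb_s)$, that is,
\[
\sum_{j=0}^N\kappa_j\Big(w_s^{\,j}-\wb_s^{\,j}\prod_a\lambda_{s,a}^{n_a}\Big)=0,\qquad1\leq s\leq N.
\]
The minor formed by the columns $j=0,\ldots,N-1$ is $\tau(\bn)$. The relation $x(\wb_s)=x(w_s)$ gives $\prod_a\lambda_{s,a}=\wb_s/w_s$. The minor formed by the columns $j=1,\ldots,N$ is therefore $w_1\cdots w_N\,\tau(\bn+\un)$. By Cramer's rule,
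\[
\chi_\bn(0)=(-1)^{N+1}\epsilon g_K\,w_1\cdots w_N\ \frac{\tau(\bn+\un)}{\tau(\bn)}\ \prod_aV_a^{n_a},
\]
and the result follows from \eqref{eq:U}.
\end{proof}

\subsection{Comparison with known formulas}
We absorb $\epsilon$ into the face weights. For $p=2$ we have $\wb=V_1V_2/w$. In the case of quadrangulations, $N=1$ and \eqref{eq:char} reads $g_2(w+\wb+2V_1+2V_2)=1$. Writing $\lambda_{1,1}=\lambda$ and $\lambda_{1,2}=\alpha\lambda$, we get $\tau(\bn)=1-\alpha^{n_2}\lambda^{|\bn|}$. The constant word has $\bn_i=(i,0)$, so that
\[
P_i=V_1\frac{(1-\lambda^i)(1-\alpha\lambda^{i+3})}{(1-\lambda^{i+1})(1-\alpha\lambda^{i+2})},\qquad
Q_i=V_2\frac{(1-\lambda^i)(1-\alpha^2\lambda^{i+3})}{(1-\alpha\lambda^{i+1})(1-\alpha\lambda^{i+2})}.
\]
These are the formulas of \cite{AmBudd}. The bicolored formulas of \cite{FG14} come from the same function $\tau$, read along the diagonal staircase instead of the axis. This accounts for the resemblance between the two solutions.

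For hexangulations, $N=2$. With $S=V_1+V_2$, the two values of $\sigma=w_s+\wb_s$ are the roots of $g_3(\sigma^2+3S\sigma+3S^2+2V_1V_2)=1$. The ensemble with weighted local maxima is then solved by $2\times2$ determinants. More generally, the bijection of \cite{BFG} turns the constant word into a model of hypermaps, counted by vertices, light faces and dark faces of each degree.

For Eulerian triangulations ($p=3$, $K=1$), we have again $N=1$. The periodic word $123$ corresponds to the tricolored problem of \cite{FG14}. For any $p$ and equal vertex weights, $\tau(\bn)$ depends only on $|\bn|$, and we are back to the constellations of \cite{DF05,BEGO}.

\section{Proof of the conjectured expression for $\tilde J(z)$}
\label{sec:conjecture}
Take $p=2$ and the constant word $c_i=\bullet$, with arbitrary face weights. In the notation of \cite{FG}, the fraction \eqref{eq:contfrac} is called $J(z)$ and its coefficients are $Y_{2i-1}=Q_i-P_i$ and $Y_{2i}=P_i$. By \eqref{eq:recur}, they are invertible in $R$. The companion fraction is
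\[
\tilde J(z)=\cfrac{1}{1-z\tilde Y_1-\cfrac{z\tilde Y_2}{1-z\tilde Y_3-\cfrac{z\tilde Y_4}{1-\cdots}}}\ ,\qquad
\tilde Y_{2i-1}=\frac1{Y_{2i-1}},\quad\tilde Y_{2i}=\frac{Y_{2i}}{Y_{2i-1}Y_{2i+1}} .
\]
The conjecture of \cite{FG} is that $\tilde J(z)=-(Y_1/z)J(1/z)$, where the algebraic function $J(1/z)$ is taken on the branch which vanishes at $z=0$. It was made for quadrangulations, where it is confirmed a posteriori by the guessed formulas for the $Y_i$. In view of \eqref{eq:disk}, the following statement establishes it for all face weights, and identifies the branch.

\begin{theorem}
\label{thm:conj}
We have
\[
\tilde J\big(x(w)\big)=-\frac{Y_1}{x(w)}\Big(1+\frac{y(w)}{\tb}\Big)\qquad\hbox{as power series in }w+V_1 .
\]
\end{theorem}

\begin{proof}
Since $V_1$ and $V_2-V_1$ are invertible, $x$ equals $w+V_1$ times a unit, so $R[[w+V_1]]=R[[x]]$. Here $f_i=\chi_{(i+1)\be_1}$. It equals $(w+V_1)^{i+1}$ times a series which reduces to $1$ at $g=0$, and is thus a unit. Hence, for $i\geq0$,
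\[
\rho_i=-\frac{Y_{2i+1}}{x}\,\frac{f_i}{P_if_{i-1}}
\]
is an invertible element of $R[[x]]$. From \eqref{eq:steps}, $x(f_i-P_if_{i-1})=\hat f_{i+1}=f_{i+1}+Y_{2i+1}f_i$. Dividing by $Y_{2i+1}f_i$ gives
\[
\frac1{\rho_i}=1-x\,\tilde Y_{2i+1}-x\,\tilde Y_{2i+2}\,\rho_{i+1}.
\]
By iteration, $\rho_0=\tilde J(x)$. We conclude with $f_0=y+\tb$, $f_{-1}=1$ and $P_0=\tb$.
\end{proof}

It is classical that a fraction of this type encodes two series, one at $0$ and one at infinity (see e.g.\ \cite{Kamioka}), and in general they are unrelated. For maps, they are the expansions of the same function $y$ at $w=0$ and at $w=-V_1$.

\section{Conclusion}
\label{sec:conclusion}
We have shown that colors and local maxima belong to one family of equivalent weightings, and that the planar two-point functions of the whole family are obtained by reading the functions $U_a$ along lattice paths.

By Theorem~\ref{thm:main}, the order of the letters is largely irrelevant. For $p=2$, the two-point function $G_i^c$ is symmetric in $c_1,\ldots,c_{i-2}$. We prove in Appendix~\ref{app:exchange} that this remains true in every genus, although we have no explicit formula there. That result and Theorem~\ref{thm:class} are established for $p=2$ only, and we leave their analogues for $p\geq3$ open. For $p\geq3$, the paths defined by words also miss part of $\mathbb N^p$. It would be interesting to know what $U_a(\bn)$ counts at the remaining points.

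\appendix
\section{A proof of the exchange symmetry in arbitrary genus}
\label{app:exchange}
\begin{theorem}
\label{thm:exchange}
In the setting of Theorem~\ref{thm:equal} with $p=2$, give an extra weight $q_l$ to each edge of the bipartite map joining labels $l$ and $l+1$. If $j\geq0$ and $q_j=q_{j+1}$, the total weight is invariant under the exchange of $c_j$ and $c_{j+1}$.
\end{theorem}

\begin{proof}
We use the strategy of Sect.~\ref{sec:proofequal}. Blocks are now edges, and the assignment in phase $l$ depends only on $c_l$. Assume $c_j\neq c_{j+1}$. Call the type $j\bmod2$ \emph{even} and the other one \emph{odd}. In both phases $j$ and $j+1$, closing even vertices get the weight $\alpha=t_{c_j}$ and closing odd vertices get $\beta=t_{c_{j+1}}$. We show that the joint effect of these phases is symmetric in $\alpha$ and $\beta$.

Let $\Sigma$ be a state in which some even corners are declared \emph{active} and some other even corners \emph{passive}. Given a gluing, let $\mathcal A$ be the set of vertices with an active corner and $\mathcal B$ the set of their neighbors. Remove all edges incident to $\mathcal B$. In the resulting state, mark the corners which were passive or result from a merger. The outcome does not depend on the order of removal. Let $\Theta(\Sigma)$ be the formal sum, over the possible sets of removed blocks, of the isomorphism class of the final marked state, multiplied by the weights of the closed vertices. Phases $j$ and $j+1$ together are described by $\Theta$, when the corners marked before phase $j$ are taken as the active ones.

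We prove by induction on the number of sides that $\Theta(\Sigma)$ is symmetric in $\alpha$ and $\beta$. This is clear if no corner is active. Otherwise, pick an active corner $s$, and let $b\in\mathcal B$ be the endpoint of the side $s$. First remove the block $\{s',\phi(s)\}$ containing $\phi(s)$. If two even corners merge, declare the result active if one of them was, and passive otherwise. Call the new decorated state $\Sigma_{s'}$.

The vertex $b$ is the only odd vertex to lose an edge. Either $s'=s$ and $b$ closes, or the side $s$ survives and $b$ is still adjacent to $\mathcal A$. So the sets $\mathcal A$ and $\mathcal B$ lose only their closed vertices, and the edges left to remove are those prescribed by $\Sigma_{s'}$. An even vertex closes if and only if $s'=\phi^2(s)$. Thus
\[
\Theta(\Sigma)=\sum_{s'\ \mathrm{even}}\alpha^{[s'=\phi^2(s)]}\,\beta^{[s'=s]}\,\Theta(\Sigma_{s'}),
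\]
where a bracket is $1$ if the condition holds and $0$ otherwise. If $\phi^2(s)=s$, the only non-trivial coefficient is $\alpha\beta$. If not, $\Sigma_s$ and $\Sigma_{\phi^2(s)}$ are isomorphic. In both, the three sides $s,\phi(s),\phi^2(s)$ are replaced by a single side starting at an active corner. These two terms therefore combine with the coefficient $\alpha+\beta$, and the induction is complete.

The rest of the exploration depends only on the isomorphism class of the marked state, and the number of edges removed in the two phases is determined by its size. Hence the right hand side of \eqref{eq:connected}, with the weights $q_l$ included in $C^c$, is invariant under the exchange. By induction on $|I|$, so is $C^c(I)$. The genus is fixed by the degree in $\tb,\tw$, as before.
\end{proof}

Let $E_l$ be the number of edges joining labels $l$ and $l+1$. In any genus, $G_i^c$ is obtained by counting rooted maps with the extra factor $E_{i-1}/(t_{c_0}E_0)$, the boundary being weighted like the other faces. For $1\leq j\leq i-3$, Theorem~\ref{thm:exchange} leaves $q_0$ and $q_{i-1}$ free. It follows that $G_i^c$ is symmetric in $c_1,\ldots,c_{i-2}$.

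\begin{thebibliography}{99}
\bibitem{AlBo} M. Albenque and J. Bouttier, \emph{Constellations and multicontinued fractions: application to Eulerian triangulations}, FPSAC 2012, arXiv:1112.6379.
\bibitem{AmBudd} J. Ambj\o rn and T. G. Budd, \emph{Trees and spatial topology change in causal dynamical triangulations}, J. Phys. A 46 (2013), 315201.
\bibitem{BEGO} M. Berg\`ere, B. Eynard, E. Guitter and S. Oukassi, \emph{Counting mobiles by integrable systems}, arXiv:2312.08196.
\bibitem{BCCG} V. Bonzom, G. Chapuy, S. Charbonnier and E. Garcia-Failde, \emph{Topological recursion for Orlov--Scherbin tau functions, and constellations with internal faces}, arXiv:2206.14768.
\bibitem{GEOD} J. Bouttier, P. Di Francesco and E. Guitter, \emph{Geodesic distance in planar graphs}, Nucl. Phys. B 663 (2003), 535--567.
\bibitem{BDG04} J. Bouttier, P. Di Francesco and E. Guitter, \emph{Planar maps as labeled mobiles}, Electron. J. Combin. 11 (2004), R69.
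\bibitem{BFG} J. Bouttier, \'E. Fusy and E. Guitter, \emph{On the two-point function of general planar maps and hypermaps}, Ann. Inst. Henri Poincar\'e D 1 (2014), 265--306.
\bibitem{BG12} J. Bouttier and E. Guitter, \emph{Planar maps and continued fractions}, Comm. Math. Phys. 309 (2012), 623--662.
\bibitem{Budd} T. Budd, \emph{The peeling process of infinite Boltzmann planar maps}, arXiv:1506.01590.
\bibitem{DF05} P. Di Francesco, \emph{Geodesic distance in planar graphs: an integrable approach}, Ramanujan J. 10 (2005), 153--186.
\bibitem{DFK} P. Di Francesco and R. Kedem, \emph{$Q$-systems, heaps, paths and cluster positivity}, Comm. Math. Phys. 293 (2010), 727--802.
\bibitem{FG14} \'E. Fusy and E. Guitter, \emph{The two-point function of bicolored planar maps}, arXiv:1411.4406.
\bibitem{FG} \'E. Fusy and E. Guitter, \emph{Comparing two statistical ensembles of quadrangulations: a continued fraction approach}, Ann. Inst. Henri Poincar\'e D 4 (2017), 125--176, arXiv:1507.04538.
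\bibitem{Jucys} A.-A. A. Jucys, \emph{Symmetric polynomials and the center of the symmetric group ring}, Rep. Math. Phys. 5 (1974), 107--112.
\bibitem{Kamioka} S. Kamioka, \emph{Laurent biorthogonal polynomials, $q$-Narayana polynomials and domino tilings of the Aztec diamonds}, arXiv:1309.0268.
\end{thebibliography}

\end{document}
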